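\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\title{The fixation probability of an advantageous allele in the
$\Lambda$-Moran model for all strengths of selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a single advantageous mutant in a haploid population of size $N$ whose
neutral reproduction is governed by a measure $\Lambda$ on $[0,1]$. Under a
logarithmic moment condition at $1$, and with no assumption near $0$, we give an
explicit expression that equals the fixation probability $\pi_N$ up to a constant
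factor, uniformly in $N$ and in the selection strength $s_N$. For moderate
selection it is asymptotically exact whenever $\Lambda([0,x])$ is regularly varying
at $0$ or $\Lambda([0,x])/x$ has a limit. This extends a theorem of Birkner,
Boenkost, Dahmer and Pokalyuk on Beta$(2-\alpha,\alpha)$ measures, $1<\alpha<2$,
and proves their conjecture $\pi_N\sim N^{s_N-1}$ for the Bolthausen--Sznitman
case. We also characterise the measures for which $\pi_N$ is given by a
deterministic balance between branching and coalescence.
\end{abstract}

\section{Introduction}

How likely is a single advantageous mutant to take over a population? For
offspring laws of finite variance the classical answers are due to Haldane
\cite{H27} and Kimura \cite{K62}. Haldane's formula, according to which this
probability is proportional to the selective advantage, was proved for classes of
Cannings models in \cite{BGPW1,BGPW2}.

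When a single family can replace a large part of the population, genealogies are
described by $\Lambda$-coalescents and the answer changes. Okada and Hallatschek
\cite{OH21} argued heuristically that for offspring tails of index
$\alpha\in(1,2)$ the fixation probability is of order $s_N^{1/(\alpha-1)}$.
Birkner, Boenkost, Dahmer and Pokalyuk \cite{BBDP} proved
\begin{equation}\label{old}
\pi_N\sim(\alpha s_N)^{1/(\alpha-1)}
\end{equation}
for the Moran model with $\Lambda=\mathrm{Beta}(2-\alpha,\alpha)$, $1<\alpha<2$,
and $s_N\sim N^{-b}$, $0<b<\alpha-1$. They conjectured \eqref{old} for measures
with a similar singularity at $0$. For $\alpha=1$ they conjectured
$\pi_N\sim N^{s_N-1}$, in agreement with a heuristic formula of Hallatschek
\cite{H18}.

Here we treat general $\Lambda$ and general $s_N$, and obtain both conjectures as
special cases. In \cite{BBDP}, $N\pi_N$ is asymptotically the point at which the
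drift of the ancestral selection process vanishes. We show that in general this
point has to be replaced by the geometric mean of a family of balance points,
multiplied by an explicit prefactor.

\subsection{Population model and main results}

Let $\Lambda$ be a probability measure on $[0,1]$ and
$\nu(dp)=p^{-2}\Lambda(dp)$. In an integral $\int g\,d\nu$, an atom at $0$
contributes $\Lambda(\{0\})\lim_{p\to0}g(p)/p^2$. Each of $N\ge2$ individuals is
either wildtype or advantageous. At rate $c_N\nu(dp)$, $p\in(0,1]$, all
individuals are marked independently with probability $p$, and a uniformly chosen
marked individual passes its type to the other marked ones. In addition, each
individual passes its type to each other individual at rate
$c_N\Lambda(\{0\})/2$. Finally, each advantageous individual passes its type at
rate $s_N>0$ to a uniformly chosen individual. Let $\pi_N$ be the probability that
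the advantageous type fixes when it starts from one copy. For $\Lambda$ on $(0,1)$
this is the model of \cite{BBDP}. It depends on $s_N$ and $c_N$ only through
$\sigma=s_N/c_N$; we fix $c_N$ in \eqref{cN} below.

For $x>0$ put
\[
\psi(x)=\int\big((1-p)^x-1+xp\big)\,\nu(dp),\qquad \ph(x)=\frac{\psi(x)}x,\qquad
F(x)=\ph(x)-\sigma\Big(1-\frac xN\Big).
\]
The functions $\ph$ and $F$ are increasing and concave, and $\ph(1)=0$. Write
\[
\kappa=-\ph(0)=\int\big(-\log(1-p)-p\big)\,\nu(dp),\qquad
\ell(x)=x\ph'(x),\qquad \ell_N(x)=xF'(x).
\]
For $\theta\in[0,2]$ define the \emph{balance points}
\[
d_\theta=\min\{x\ge1:F(x)\ge\ph(\theta)\},\qquad y_\theta=\log d_\theta,\qquad d=d_1 .
\]
Thus $d$ solves $\ph(d)=\sigma(1-d/N)$. Our moment condition is
\begin{equation}\label{M}
\int\log^2(1-p)\,\Lambda(dp)<\infty. \tag{M}
\end{equation}
It is equivalent to $\ph'(0)<\infty$ and holds for all Beta distributions. Under
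\eqref{M} put, for $i\in\{0,1\}$,
\[
V_i(y)=\int_{y_i}^y\big(F(e^z)-\ph(i)\big)\,dz,\qquad
I_i=1+\frac1{\sqrt{\ph'(i)}}\int_0^\infty e^{-V_i(y)/\ph'(i)}\,dy,
\]
and
\begin{equation}\label{K}
K_N=\frac{I_1}{I_0}\,G,\qquad G=\exp\int_0^1\log d_\theta\,d\theta .
\end{equation}
We call $\Lambda$ \emph{regular} if, as $x\downarrow0$, either $\Lambda([0,x])$
is regularly varying or $\Lambda([0,x])/x$ converges in $[0,\infty]$.

\begin{thm}\label{main}
Assume \eqref{M}.
\begin{itemize}
\item[(a)] There is a constant $C=C(\Lambda)$ such that for all $N\ge2$ and all $s_N>0$
\[
C^{-1}K_N/N\le\pi_N\le C\,K_N/N .
\]
\item[(b)] If $\Lambda$ is regular, $s_N/c_N\to\infty$, and $1$ is not an
accumulation point of $(s_N)$, then $\pi_N\sim K_N/N$.
\end{itemize}
\end{thm}

Regularity cannot be omitted in (b), see Appendix~\ref{example}. The second
theorem says when $K_N$ can be replaced by $d$. Selection is called
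\emph{moderate} if $c_N\ll s_N\ll1$.

\begin{thm}\label{balance}
\begin{itemize}
\item[(a)] For every $\Lambda$, $N\ge2$ and $s_N>0$,
\[
d_0\le N\pi_N\le d\qquad\text{and}\qquad
1-\frac{N\pi_N}{d}\le\frac{\min(\kappa,\log d)}{\ell_N(d)} .
\]
\item[(b)] Assume \eqref{M} and $\ph(\infty)=\infty$. Then $\pi_N\sim d/N$ holds
for every moderate sequence $(s_N)$ if and only if $\ell(x)\to\infty$ as $x\to\infty$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
\begin{itemize}
\item[(a)] Let $\Lambda([0,x])$ be regularly varying at $0$ with index $2-\alpha$,
$\alpha\in(1,2]$. For moderate selection, $\ph(N\pi_N)\sim\alpha s_N\ph(N)$. In
particular \eqref{old} holds if $\Lambda([0,x])\sim cx^{2-\alpha}$. If
$s_N\to s\in(0,\infty)$, then $\pi_N$ tends to the root $u\in(0,1)$ of
$u^{\alpha-1}=\alpha s(1-u)$.
\item[(b)] Assume \eqref{M} and $\Lambda([0,x])\sim\lambda x$ with
$\lambda\in(0,\infty)$. If $s_N/c_N\to\infty$ and $\limsup s_N<1$, then
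\[
\pi_N\sim\frac dN\exp\Big(\frac1\lambda\int_0^1\ph(\theta)\,d\theta\Big).
\]
For the uniform distribution this reads $\pi_N\sim e^{\sigma}/N$, and for moderate
selection $\pi_N\sim N^{s_N-1}$.
\item[(c)] Assume \eqref{M}, $\ph(\infty)<\infty$ and
$\ph(\infty)-\ph(x)=O(x^{-\delta})$ for some $\delta>0$, as is the case for
$\mathrm{Beta}(2-\alpha,\alpha)$ with $0<\alpha<1$. For fixed $\sigma$,
\[
\pi_N\asymp\begin{cases}
1/N,&\sigma<\ph(\infty),\\
(\log N)/N,&\sigma=\ph(\infty),\\
N^{-\theta},&\sigma=\ph(\infty)-\ph(\theta),\ 0<\theta<1,\\
1/\log N,&\sigma=\ph(\infty)+\kappa,\\
1,&\sigma>\ph(\infty)+\kappa.
\end{cases}
\]
\end{itemize}
\end{cor}

Here $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. We prove
the theorems in Section~\ref{proof} and the corollary in Appendix~\ref{corproof}.

\subsection{Choices of parameter scales}

Following \cite{BBDP}, we let each individual take part in non-trivial neutral
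events at rate one. This means
\begin{equation}\label{cN}
\frac1{c_N}=\int p\big(1-(1-p)^{N-1}\big)\,\nu(dp)=\psi(N)-\psi(N-1).
\end{equation}
Since $\psi$ is convex and $\ph$ is increasing,
\begin{equation}\label{cN2}
\ph(N)\le1/c_N\le\psi'(N)=\ph(N)+\ell(N).
\end{equation}
By monotone convergence $1/c_N\to\ph(\infty)$. So moderate selection is possible
exactly when $\ph(\infty)=\infty$, that is, when the $\Lambda$-coalescent has no
dust. Theorem~\ref{main}(a) also covers measures with dust and weak selection
($s_N\asymp c_N$).

\subsection{Duality}

The number of lines in the ancestral selection graph \cite{KN97}, with time
divided by $c_N$, is an irreducible chain on $\{1,\dots,N\}$ with generator
\begin{equation}\label{gen}
\mathcal Lg(n)=\sigma n\Big(1-\frac nN\Big)\big(g(n+1)-g(n)\big)
+\int\E\big[g\big(1+\min(B,n-1)\big)-g(n)\big]\,\nu(dp),
\end{equation}
where $B\sim\Bin(n,1-p)$. Let $A$ have its stationary law. Then
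\begin{equation}\label{dual}
\pi_N=\E[A]/N .
\end{equation}
This is \cite[Corollary~1.4]{BBDP}, and the argument applies to every $\Lambda$.
Indeed, the mutant has descendants at time $t$ if and only if it is a potential
ancestor of the population at time $t$. By exchangeability, the probability of
this event is the expected number of potential ancestors divided by $N$. Now let
$t\to\infty$.

\subsection{Some related work}

The closest work is \cite{BBDP}, from which we take the model, the reduction
\eqref{dual} and the use of test functions. That paper also describes a result of
Birkner, Dahmer and Eldon analogous to \eqref{old} in discrete generations. A model
in which selection itself acts through large events is studied in \cite{GKP}.

More is known for the infinite population with fixed $\sigma$. Foucart \cite{F13}
and Griffiths \cite{G14} showed that fixation from a positive frequency is certain
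if and only if $\sigma\ge\ph(\infty)+\kappa$. This is the upper threshold in
Corollary~\ref{cor}(c), and our harmonic-number test function is related to the
Lyapunov function of \cite{F13}. For uniform $\Lambda$, Bah and Pardoux
\cite{BP15} computed the fixation probability, and Cordero and M\"ohle \cite{CM19}
showed that the stationary number of lines is geometric with mean $e^\sigma$.
These results concern $N=\infty$, whereas Corollary~\ref{cor}(b) lets $\sigma$
grow with $N$.

The recursion for stationary tail probabilities behind Lemma~\ref{hazard} is a
finite-$N$ version of the one of Baake, Lenz and Wakolbinger \cite{BLW}, which is
connected with H\'enard's fixation line \cite{He15}. For measures close to a
multiple of the uniform one, M\"ohle and Vetter \cite{MV} found an
Ornstein--Uhlenbeck type limit for the logarithm of the neutral block counting
process. The constant in Corollary~\ref{cor}(b) is an exponential moment of the
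stationary law of such a process.

\subsection{Sketch of the proof of Theorem \ref{main}}

For large $n$, the generator maps $n^\theta$ to approximately
$\theta n^\theta(\ph(\theta)-F(n))$. So the law of $A$, tilted by $n^\theta$,
should be centred near $d_\theta$. The derivative of $\log\E[A^\theta]$ is the
tilted mean of $\log A$, and integration over $\theta\in[0,1]$ suggests
$\E[A]\approx G$. The factor $I_1/I_0$ compares the widths of the tilted laws at
$\theta=1$ and $\theta=0$, as in a WKB approximation.

If $d_0\asymp d$, Jensen's inequality gives the order of $\E[A]$. Otherwise we use
two exact facts. First, $n\PP(A=n)/\PP(A\ge n)$ is nondecreasing in $n$. Second, a
suitably weighted probability flux across level $n$ satisfies a first-order
recursion whose error terms are summable, uniformly in $N$ and $\sigma$. The first
fact allows us to compare this flux with $\PP(A=n)$.

\subsection{Limitations}

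For bounded $\sigma$, for $s_N\to1$ and for irregular $\Lambda$,
Theorem~\ref{main} determines $\pi_N$ only up to a constant factor. In the last two
cases Theorem~\ref{balance}(a) and Proposition~\ref{key}(b) still give the constant
along many sequences, but we have no general formula for it. Without \eqref{M},
$K_N$ is not defined, and we prove only Theorem~\ref{balance}(a) and
Corollary~\ref{cor}(a).

\section{Proof of Theorems \ref{main} and \ref{balance}}\label{proof}

Unless stated otherwise, constants $c,C>0$ depend only on $\Lambda$. Put
$h=-\log(1-p)$ and $\tau(t)=\nu(\{p:h>t\})$ for $t>0$. Since
$(1-(1-p)^x)/x=\int_0^he^{-xt}dt$,
\begin{equation}\label{bern}
\ph(x)-\ph(z)=\tfrac12\Lambda(\{0\})(x-z)+\int_0^\infty(e^{-zt}-e^{-xt})\,\tau(t)\,dt .
\end{equation}
So $\ph$ and $F$ are strictly increasing and concave. From $\ph(2)=1/2$ we get
$\kappa\ge1/2$ and $d_2\le N$. The function $xF(x)$ is convex, so
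$(x\ell_N)'=x(xF)''\ge0$, while $\ell_N(x)/x$ is nonincreasing. Hence
\begin{equation}\label{slow}
\ell_N(zx)\le\max(z,1/z)\,\ell_N(x),\qquad x,z>0 .
\end{equation}
Each $V_i$ is convex on $[0,\infty)$, with minimum $0$ at $y_i$.

\begin{prop}\label{key}
Assume \eqref{M}.
\begin{itemize}
\item[(a)] $\E[A]\asymp K_N$, uniformly in $N\ge2$ and $\sigma>0$.
\item[(b)] Let $N,\sigma\to\infty$. Then $\E[A]\sim K_N$ under each of the conditions
\[
\text{\rm(A) }\ell_N(d)\to\infty,\qquad
\text{\rm(B) }\ell_N(zd)\to\lambda\in(0,\infty)\text{ for all }z>0,\qquad
\text{\rm(C) }\max_{[d_0,d]}\ell_N\to0 .
\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from \eqref{dual} and Proposition~\ref{key}(a). For (b), note that
$d_0\to\infty$. By Lemma~\ref{rv}, $\ell$ either converges in $[0,\infty]$ or is
slowly varying. Passing to a subsequence, assume $\ell_N(d)\to\lambda\in[0,\infty]$.
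If $\lambda=\infty$, then (A) holds. So let $\lambda<\infty$. Then $\ell(d)$ and
$\sigma d/N$ are bounded, and $\ph(d)=\sigma+O(1)$.

We claim that $\sigma d/N\to0$. If not, $N/d=O(\sigma)$ along a subsequence. For
$x\ge d$ we have $\ell(x)\le C(x/d)^{1/2}$, either because $\ell$ is bounded or by
Potter's bound \cite[Theorem~1.5.6]{BGT}. Then \eqref{cN2} gives
$1/c_N=\sigma+O(\sqrt\sigma)$. So $s_N\to1$ along this subsequence, which is excluded.

Thus $\ell_N-\ell\to0$ uniformly on $[1,zd]$ for every $z$. If $\lambda>0$, then
(B) holds. If $\lambda=0$ and $\ell(x)\to0$, then (C) holds. It remains to consider
$\lambda=0$ and slowly varying $\ell$. Suppose that $\ell(x_N)\ge\delta>0$ along a
subsequence, with $x_N\in[d_0,d]$. Then $d/x_N\to\infty$, and for every $L>1$
\[
\kappa\ge F(d)-F(x_N)\ge\int_{x_N}^{Lx_N}\ell(x)\frac{dx}x\ge(\delta-o(1))\log L .
\]
This is impossible, so (C) holds.
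\end{proof}

\subsection{Bounds from the generator}

\begin{proof}[Proof of Theorem \ref{balance}(a)]
Write $\bar A=\E[A]$. For $g(n)=n$, \eqref{gen} gives $\mathcal Lg(n)=-nF(n)$. Hence
\begin{equation}\label{first}
\E[AF(A)]=0 .
\end{equation}
Convexity of $xF(x)$ yields $F(\bar A)\le0$, that is, $\bar A\le d$.

Let $H_n=\sum_{j=1}^n1/j$. For $B\sim\Bin(n,1-p)$ we have
\[
\E[H_n-H_B]=\int_0^1\frac{(p+(1-p)z)^n-z^n}{1-z}\,dz=\sum_{j=1}^n\frac{p^j}j,
\]
as one sees by differentiating in $p$. Also
$H_{n-1}-H_{\min(B,n-1)}=H_n-H_B-\mathbf 1_{\{B<n\}}/n$. So for $g(n)=H_{n-1}$,
\[
\mathcal Lg(n)=-F(n)-\kappa_n,\qquad
\kappa_n=\int\sum_{j=2}^n\frac{p^j}j\,\nu(dp)\le\min(\kappa,\log n).
\]
By stationarity and concavity,
\begin{equation}\label{second}
F(\bar A)\ge\E[F(A)]=-\E[\kappa_A]\ge-\min(\kappa,\log d).
\end{equation}
This gives $\bar A\ge d_0$. The last claim follows from
$F(\bar A)\le\ell_N(d)(\bar A/d-1)$.
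\end{proof}

\begin{lem}\label{easy}
Assume \eqref{M}. Proposition~\ref{key}(b) holds under {\rm(A)}. For each $C_0$,
Proposition~\ref{key}(a) holds for all parameters with $d\le C_0d_0$, with constants
depending also on $C_0$. If $\Lambda(\{0\})>0$, then for large $C_0$ all parameters
satisfy $d\le C_0d_0$.
\end{lem}

\begin{proof}
Both $\E[A]$ and $G$ lie in $[d_0,d]$. By \eqref{slow},
$V_i(y)\ge\ell_N(d_i)(y-y_i)^2/(2e)$ for $y\ge0$ with $|y-y_i|\le1$. By convexity,
\[
1\le I_i\le1+C\big(\ell_N(d_i)^{-1/2}+\ell_N(d_i)^{-1}\big).
\]
Under (A), concavity gives $1-d_0/d\le\kappa/\ell_N(d)\to0$, so $I_0,I_1\to1$.

Next let $d\le C_0d_0$. If $d_0>1$, then $\kappa=F(d)-F(d_0)\le C_0\ell_N(d)$ by
\eqref{slow}. If $d_0=1$, then $\ell_N(d)\ge\ph'(1)/C_0$. In both cases $I_0$ and
$I_1$ are bounded. Finally, $F'\ge\Lambda(\{0\})/2$ gives
$d-d_0\le2\kappa/\Lambda(\{0\})$.
\end{proof}

Conditions (B) and (C), and also $\liminf\ell<\infty$, each imply
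$\Lambda(\{0\})=0$. \emph{For the rest of Section~\ref{proof} we therefore assume
\eqref{M} and $\Lambda(\{0\})=0$.} In particular $\int t\tau(t)\,dt=\ph'(0)<\infty$.

\subsection{The hazard rate of the stationary law}

Let $D_t(m,n)=\PP(\Bin(m,e^{-t})=n)$ be the semigroup of the pure death process.
Let $P_t$ be the semigroup of the Yule process $Z$, which jumps from $n$ to $n+1$ at
rate $n$. The explicit transition probabilities give, for $m\ge n\ge1$,
\begin{equation}\label{adj}
nD_t(m,n)=mP_t(n,m),\qquad
\PP\big(\Bin(m,e^{-t})<n\big)=m\int_0^tP_s(n,m)\,ds .
\end{equation}
Put $Q(m,n)=\int D_t(m,n)\tau(t)\,dt$ for $m>n\ge0$. By \eqref{gen} and
\eqref{adj}, the rate of jumps from $m>n$ into $\{1,\dots,n\}$ is
\[
R(m,n)=\int\PP\big(\Bin(m,1-p)<n\big)\,\nu(dp)=nQ(m,n),
\]
which is nonincreasing in $m$. Write
\[
\mu_n=\PP(A=n),\qquad b_n=\PP(A\ge n),\qquad w_n=n\mu_n,\qquad
\eta_n=w_n/b_n\quad(n\le N).
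\]
Then $b_{n+1}=(1-\eta_n/n)b_n$. Equating the flows across the cut between $n$ and
$n+1$ gives
\begin{equation}\label{cut}
\sigma(1-n/N)\,\mu_n=\sum_{m>n}\mu_mQ(m,n),\qquad 1\le n\le N .
\end{equation}

\begin{lem}\label{hazard}
\begin{itemize}
\item[(a)] $\eta_1\le\dots\le\eta_N$, and $\ph(\eta_n)\ge F(n)$ for all $n\le N$.
\item[(b)] Let $n<n'\le N$ be integers and $0<\theta<n$. If $F(n')\le\ph(\theta)$,
then $\eta_n\le\theta/\big(1-(n/n')^\theta\big)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{bern} and \eqref{adj}, equation \eqref{cut} reads
$(F(n)+\kappa)w_n=\int(w_n-P_tw(n))\tau(t)\,dt$. Put $S_n(t)=P_tb(n)/b_n$ and
$U_n=(1-S_n)/\eta_n$. The Yule generator maps $b$ to $-w$, so
$U_n'(t)=P_tw(n)/w_n$. Therefore
\begin{equation}\label{U}
F(n)+\kappa=\int\big(h-U_n(h)\big)\,\nu(dp).
\end{equation}
We use downward induction. Assume $\eta_{n+1}\le\dots\le\eta_N$ and, for a
contradiction, $\eta_n>\eta_{n+1}$. The backward equation
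$S_n'=(n-\eta_n)S_{n+1}-nS_n$ gives
\[
U_n'=1-nU_n+(n-\eta_n)\frac{\eta_{n+1}}{\eta_n}U_{n+1}
\le1-nU_n+(n-\eta_{n+1})U_{n+1}.
\]
Since $w_m\ge\eta_{n+1}b_m$ for all $m\ge n+1$, we also have
$U_{n+1}'\ge S_{n+1}=1-\eta_{n+1}U_{n+1}$. Hence
$(U_n-U_{n+1})'\le-n(U_n-U_{n+1})$, and so $U_n\le U_{n+1}$. By \eqref{U},
$F(n)\ge F(n+1)$, which is false. This proves monotonicity.

It now follows for every $n$ that $U_n'\ge1-\eta_nU_n$, so
$U_n(t)\ge(1-e^{-\eta_nt})/\eta_n$. Inserting this in \eqref{U} gives
$F(n)\le\ph(\eta_n)$.

(b) Define
\[
\mathcal Dg(m)=\sigma m(1-m/N)(g_m-g_{m+1})-\sum_{j>m}R(j,m)(g_j-g_{j+1}).
\]
Then $\mathcal Db=0$ by \eqref{cut}. For $m\ge n$ let
$v_m=\prod_{j=n}^{m-1}(1-\theta/j)$. We have $m(v_m-v_{m+1})=\theta v_m$, hence
$P_tv=e^{-\theta t}v$. By \eqref{bern} and \eqref{adj},
\[
\mathcal Dv(m)=\theta v_m\big(\ph(\theta)-F(m)\big)\ge0,\qquad n\le m\le n'.
\]
The function $g=b/b_n-(v-v_{n'})/(1-v_{n'})$ thus satisfies $\mathcal Dg\le0$ on
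$[n,n']$, $g_n=0$, and $g_m\ge0$ for $m\ge n'$. Suppose $g$ has a negative minimum,
and let $m+1$ be its smallest minimiser. The first term of $\mathcal Dg(m)$ is
positive. The sum in $\mathcal Dg(m)$ is nonpositive by Abel summation, because
$R(\cdot,m)$ is nonincreasing. This is a contradiction, so $g\ge0$. In particular
$g_{n+1}\ge0$, which says $\eta_n\le\theta/(1-v_{n'})$. Finally
$v_{n'}\le(n/n')^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balance}(b)]
Sufficiency follows from part (a). Suppose $\liminf\ell<\infty$. There are
$x_j\to\infty$ such that $\ell(x_j)$ is bounded and
$x_j\ell'(x_j)\ge-\ell(x_j)/2$. To find them, start at a point where
$\ell\le\liminf\ell+1$ and move to the right until this inequality holds. Meanwhile
$\ell$ decreases, and the search ends because $\int^\infty\ell(x)\,dx/x=\infty$.
Since $(x\ell)'=x\psi''$, we get $x_j\psi''(x_j)\ge\ell(x_j)/2$.

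Choose $\sigma$ so that $d=x_j$, with $N=N_j$ so large that
$\ell_N(d)\le2\ell(d)$ and $s_N\to0$. This is a subsequence of a moderate sequence.
Suppose that $\bar A=\E[A]\sim d$ along it. On $(0,d]$ we have
$(xF)''\ge\psi''\ge\psi''(d)$. So \eqref{first} and \eqref{slow} give
\[
\tfrac12\psi''(d)\,\E\big[(\bar A-A)_+^2\big]\le-\bar AF(\bar A)=o\big(d\,\ell(d)\big).
\]
Hence $\E|A-\bar A|=2\E(\bar A-A)_+=o(d)$, and $A/d\to1$ in probability. On the
other hand $\ell_N(d)$ is bounded, so $F(z^2d)\le\ph(2)$ for some fixed $z>1$. By
Lemma~\ref{hazard}(b) with $\theta=2$, $\eta_n$ is bounded for $d/2\le n\le zd$.
Thus $b_{\lfloor zd\rfloor}\ge c\,b_{\lceil d/2\rceil}$, a contradiction.
\end{proof}

\subsection{A weighted flux}

Let $0=\vt_0\le\vt_1\le\vt_2\le\dots\le1$ with $\vt_1<1$. Define
\[
u_n=\prod_{j=1}^n\Big(1-\frac{\vt_j}j\Big)^{-1},\qquad r_n=w_nu_n,\qquad
\Phi(n)=\sum_{m>n}\mu_m\sum_{j=0}^nQ(m,j)\,u_j,
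\]
with $u_0=1$, and
\[
e_n(t)=\frac{D_tu(n)}{u_n}-e^{-\vt_nt},\qquad e_n=\int e_n(t)\tau(t)\,dt,\qquad
\Delta_j(t)=e^{-\vt_{j-1}t}-e^{-\vt_jt}.
\]

\begin{lem}\label{flux}
For $n\ge1$ (and in \eqref{kernel} also for $n=0$),
\begin{align}
\Phi(n-1)-\Phi(n)&=\frac{r_n}n\big(F(n)-\ph(\vt_n)+e_n\big),\label{rec}\\
\frac{e_n(t)}n&=\int_0^t\sum_{j\ge1}\Delta_j(t-s)\,P_s(j,n)\,\frac{u_{j-1}}{u_n}\,ds,\label{err}\\
\Phi(n)&=\sum_{m>n}k(n,m)\,r_m,\qquad
k(n,m)=\int_0^\infty\!\tau(t)\int_0^tP_s(n+1,m)\frac{D_{t-s}u(n)}{u_m}\,ds\,dt.\label{kernel}
\end{align}
Moreover $0\le e_n(t)\le t$, $\sum_ne_n(t)/n\le t$ and $\sum_ne_n/n\le\ph'(0)$.
\end{lem}

\begin{proof}
By \eqref{cut},
\[
\Phi(n-1)-\Phi(n)=\mu_n\Big(\int\big(D_tu(n)-e^{-nt}u_n\big)\tau(t)\,dt
-\sigma(1-n/N)u_n\Big),
\]
and \eqref{bern} gives \eqref{rec}. Next let $g_s(j)=u_je^{-\vt_j(t-s)}$. Since
$(j-\vt_j)u_j=ju_{j-1}$,
\[
\frac{d}{ds}D_sg_s(n)=\sum_{j\ge1}D_s(n,j)\,j\,u_{j-1}\Delta_j(t-s).
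\]
Integrating over $[0,t]$ and using \eqref{adj} gives \eqref{err}. For
\eqref{kernel}, decompose the death process at the time of its jump from $n+1$ to $n$:
\[
\sum_{j\le n}D_t(m,j)u_j=\int_0^t(n+1)D_s(m,n+1)\,D_{t-s}u(n)\,ds .
\]
Then apply \eqref{adj}. The final bounds hold because $u$ is nondecreasing,
$\Delta_j\ge0$ and $\sum_j\Delta_j\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{key}(a)}\label{uniform}

By Lemma~\ref{easy} we may assume $d\ge C_0d_0$, where $C_0\ge8$ will be fixed at
the end. No constant in this subsection depends on $C_0$.

\paragraph{Choice of weights.}
Let $\vt(x)\in[0,1]$ be such that $\ph(\vt(x))$ is the point of
$[\ph(0),\ph(1)]$ nearest to $F(x)$. Put $a(x)=F(x)-\ph(\vt(x))$, and for $n\ge1$
let $\vt_n=\vt(n)$ and $a_n=a(n)$. Since $F(1)\le F(2)-1/2\le-1/2$, we have
$\vt_1\le1-c$. The function $a$ is nondecreasing. It is negative on $[1,d_0)$, zero
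on $[d_0,d]$ and equal to $F$ on $[d,\infty)$. Also $e_n=0$ for $n<d_0$. So by
\eqref{rec}, $\Phi$ increases up to $n_0=\lceil d_0\rceil-1$ and is nonincreasing
afterwards. Let $\Phi^*=\Phi(n_0)$.

For $i\in\{0,1\}$ put
\[
\omega_i(y)=\exp\Big(-\int_{y_i}^y(\vt(e^z)-i)\,dz\Big)\le1,\qquad
T_i=\sum_n\frac{r_n}n\,\omega_i(\log n).
\]
As $\vt$ is monotone, $\log u_n=\int_1^n\vt(x)\,dx/x+O(1/d_0)$. By Fubini's theorem,
$\int_0^{y_1}(1-\vt(e^z))\,dz=\log G$. Therefore
\begin{equation}\label{moments}
\E[A^i]=\sum_n\frac{r_n}n\,\frac{n^i}{u_n}=e^{O(1/d_0)}\,G^i\,T_i,\qquad i\in\{0,1\}.
\end{equation}
It suffices to show $T_i\asymp\Phi^*I_i$. Let
$J_i=\{y\ge0:V_i(y)\le1\}=[y_i^-,y_i^+]$. By convexity, $I_i\asymp1+|J_i|$.

\paragraph{Local estimates.}
Fix $t_0\le1$ with $\tau(2t_0)>0$ and let $q=e^{t_0/2}$. For $n<m\le q(n+1)$ and
$t\ge t_0$, Markov's inequality gives $\PP(\Bin(m,e^{-t})\le n)\ge1-1/q$. For such
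$m$ also $u_n/u_m\ge c$, and always $D_{t-s}u(n)\ge e^{-t}u_n$. So \eqref{adj} and
\eqref{kernel} give
\begin{equation}\label{klow}
k(n,m)\ge c/m,\qquad n<m\le q(n+1).
\end{equation}
Consequently, for every interval $J$,
\begin{equation}\label{block}
\sum_{\log m\in J}\frac{r_m}m\le C\Phi^*(1+|J|).
\end{equation}
In the other direction, $k(n,m)\le\bar k(n,m)/m$, where
$\bar k(n,m)=\int\PP(\Bin(m,e^{-t})\le n)\tau(t)\,dt$ is nonincreasing in $m$. By
\eqref{adj}, $\sum_{m>n}\bar k(n,m)/m=\ph'(0)$. Let $n\ge1$ and let $L\ge4$ be an
integer. Applying \eqref{block} to dyadic blocks, and then \eqref{adj} and Markov's
inequality for the Yule process, we obtain
\begin{equation}\label{far}
\sum_{m>Ln}k(n,m)r_m\le C\Phi^*\sum_{m>Ln/2}\frac{\bar k(n,m)}m\le\delta_L\Phi^*,
\qquad\delta_L=C\int t\,\tau(t)\min(1,4e^t/L)\,dt .
\end{equation}
Here $\delta_L\to0$ as $L\to\infty$.

Lemma~\ref{hazard}(b) with $\theta=2$ and $n'=2j$ gives $\eta_j\le8/3$ for
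$3\le j\le d_2/2$. For $j=1,2$ we have $\sigma(1-j/N)\ge\ph(d)\ge1/2$, so
\eqref{cut} gives $b_{j+1}\ge cb_j$. Since $\eta$ and $u$ are nondecreasing,
\begin{equation}\label{harnack}
r_m/r_n\ge b_m/b_n\ge(n/m)^C,\qquad 1\le n\le m\le d_2/2 .
\end{equation}
Together with \eqref{klow} this yields
\begin{equation}\label{rPhi}
r_n\le C\min\big(\Phi(n-1),\Phi(n)\big),\qquad 1\le n\le d_2/8 .
\end{equation}

\paragraph{Upper bound.}
Let $y\ge0$, $y\ne y_i$, and $g=|F(e^y)-\ph(i)|$. Let $T_i(y)$ be the part of $T_i$
with $n\le e^y$ if $y<y_i$, and the part with $n>e^y$ if $y>y_i$. Then
\begin{equation}\label{tail}
T_i(y)\le\begin{cases}
\Phi(\lfloor e^y\rfloor)/g,& i=0,\ y<y_0\quad\text{or}\quad i=1,\ y>y_1,\\
C\Phi^*\omega_i(y)(1+1/g),&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $|a_n|\ge g$ for all terms, and we sum \eqref{rec}. In the second
case $|\vt-i|\ge\min(1,g/\ph'(0))$ for all terms, so \eqref{block} leads to a
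geometric series.

At an endpoint of $J_i$ other than $0$, convexity gives $g\ge1/|J_i|$. Hence
\eqref{block} and \eqref{tail} show $T_i\le C\Phi^*I_i$.

\paragraph{Lower bound.}
Let $n$ be an integer with $e^{y_0^-}\le n\le\min(e^{y_1^+},d_2/8)-1$. Comparing
sums with integrals and using Lemma~\ref{flux},
\[
\sum_{\min(n,n_0)<j\le\max(n,n_0)}\frac{|a_j|+e_j}j\le2+\ph'(0).
\]
By \eqref{rec} and \eqref{rPhi}, the values $\Phi(j-1)$ and $\Phi(j)$ differ by a
factor of at most $1+C(|a_j|+e_j)/j$. Hence $\Phi(n)\ge c_1\Phi^*$ for a constant
$c_1>0$.

Fix $L$ with $\delta_L\le c_1/2$. If $m\le d_2/2$ and $n=\lfloor m/L\rfloor$ lies in
the range above, then \eqref{kernel}, \eqref{far} and \eqref{harnack} give
\[
\tfrac12c_1\Phi^*\le\ph'(0)\max_{n<j\le Ln}r_j\le Cr_m .
\]
Because $\kappa\ge\ph(2)=1/2$, we have $y_0^+\le y_1+2$, $y_1^-\ge y_0-2$ and
$y_1^+\le y_2+2$. So there is a constant $C_1$ such that
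\[
r_m\ge c\Phi^*\qquad\text{whenever }\log m\in J:=[y_0^-+C_1,\,y_1^+-C_1].
\]
Now take $C_0=e^{2C_1+3}$. Then $J$ contains an interval of length $2$ within
distance $C_1+2$ of $y_i$, on which $\omega_i\ge c$. It also contains $J_i$ up to a
set of bounded length, and on $J_i$ we have $\omega_i\ge e^{-V_i/\ph'(1)}\ge c$.
Thus $T_i\ge c\Phi^*(1+|J_i|)$. \qed

\subsection{Proof of Proposition \ref{key}(b)}\label{sharp}

Case (A) is contained in Lemma~\ref{easy}.

\paragraph{Case (B).}
Here $d\to\infty$ and $F(de^y)\to\lambda y$ locally uniformly. Let $Y_N=\log(A/d)$.
By Lemma~\ref{hazard}(a) there is a fixed $L$ such that $\eta_n\ge3$ for
$Ld\le n\le N$. Hence $b_n=O((d/n)^3)$, and $\E[e^{2Y_N}]$ is bounded. Since
$F(x)\le\ell_N(d)x/d$, the expectation $\E[F(A)_+]$ is bounded. By \eqref{second},
so is $\E|F(A)|$. Therefore $(Y_N)$ is tight, and both $e^{Y_N}$ and
$e^{\theta Y_N}F(A)$, for $0<\theta<1$, are uniformly integrable.

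Apply Lemma~\ref{flux} with $\vt_n=\theta\in(0,1)$ for all $n\ge1$. Then
$u_n\sim\Gamma(1-\theta)n^\theta$. Only $j=1$ contributes to \eqref{err}, so
$u_ne_n(t)\le(1-e^{-t})^n$ by \eqref{adj}. Hence $u_ne_n\le Q(n,0)\le\kappa$. Also
$0\le\Phi(0)\le\kappa$ and $\Phi(N)=0$. Summing \eqref{rec} gives
\[
\big|\E\big[u_A\,(F(A)-\ph(\theta))\big]\big|\le\kappa .
\]
Divide by $d^\theta$. Every subsequential limit $Y$ of $Y_N$ then satisfies
$\lambda\E[Ye^{\theta Y}]=\ph(\theta)\E[e^{\theta Y}]$ for $0<\theta<1$. Solving
this differential equation for $\E[e^{\theta Y}]$, we obtain
\begin{equation}\label{OU}
\frac{\E[A]}d\longrightarrow\exp\Big(\frac1\lambda\int_0^1\ph(\theta)\,d\theta\Big).
\end{equation}
Since $\log(d_\theta/d)\to\ph(\theta)/\lambda$ uniformly on $[0,1]$, the ratio $G/d$
has the same limit. Both $I_0$ and $I_1$ tend to $1+\sqrt{2\pi/\lambda}$, by
dominated convergence and convexity of $V_i$. Thus $\E[A]\sim K_N$.

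\paragraph{Case (C).}
Now $d_0\to\infty$ and $d/d_0\to\infty$, and \eqref{slow} gives $I_0,I_1\to\infty$.
We use the weights and estimates of Subsection~\ref{uniform}. By \eqref{moments} it
suffices to prove
\begin{equation}\label{goal}
T_i\sim\Phi^*I_i/\sqrt{\ph'(0)},\qquad i\in\{0,1\}.
\end{equation}
Choose $\eps=\eps_N\to0$ so slowly that $\eps I_0$, $\eps I_1$ and $\eps y_0$ tend
to infinity. Let
\[
W=\{n:\log n\ge1/\eps,\ |a_n|\le\eps\}.
\]
Then $\ell_N(n)\to0$ uniformly on $W$. For $n\in[d_0/e,ed]$ this follows from (C)
and \eqref{slow}. For other $n\in W$, the function $F$ varies by at most $\eps$ on
$[n,en]$ or on $[n/e,n]$, and again \eqref{slow} applies. So for each fixed $L$,
both $\ell_N$ and $a$ tend to $0$ uniformly on the enlarged set
$W_L=\bigcup_{n\in W}[n/L,Ln]$. In particular $W_L\subset[1,d_2/8]$ eventually. By
(C), the oscillation of $\vt$ on $[x,Lx]$ tends to $0$ uniformly in $x\ge1$.

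\medskip\noindent\emph{Step 1: the error terms.}
For fixed $t$, the law of large numbers for $\Bin(n,e^{-t})$ gives $e_n(t)\to0$
uniformly in $n\ge d_0$. By dominated convergence, $\sup_ne_n\to0$. For continuous
$\chi$ on $[0,1]$, \eqref{err} gives
\[
\sum_n\chi(\vt_n)\frac{e_n(t)}n=\int_0^t\sum_{j\ge d_0}\Delta_j(t-s)\,
\E_j\Big[\chi(\vt_{Z_s})\frac{u_{j-1}}{u_{Z_s}}\Big]\,ds .
\]
Under $\PP_j$ we have $Z_s/j\to e^s$ in probability as $j\to\infty$. So the
expectation equals $\chi(\vt_j)e^{-\vt_js}+o(1)$, uniformly in $j\ge d_0$. The sum
over $j$ is a Riemann--Stieltjes sum with vanishing mesh, and the whole expression
tends to $\frac{t^2}2\int_0^1\chi(\theta)e^{-\theta t}d\theta$. It is bounded by
$t\|\chi\|_\infty$. Integrating against $\tau(t)\,dt$ and using \eqref{bern},
\[
\sum_n\chi(\vt_n)\frac{e_n}n\longrightarrow\frac12\int_0^1\chi(\theta)\,|\ph''(\theta)|\,d\theta .
\]
The limit measure is finite and has no atoms. Hence, uniformly in $n$ with
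$|\vt_n-i|\le C\eps$,
\begin{equation}\label{transport}
\sum_{j\le n}\frac{e_j}{j\,\ph'(\vt_j)}=\frac12\log\frac{\ph'(0)}{\ph'(i)}+o(1).
\end{equation}

\noindent\emph{Step 2: comparing $r$ with $\Phi$.}
We claim that, uniformly in $n\in W$,
\begin{equation}\label{local}
r_n=\Phi(n)/\ph'(\vt_n)+o(\Phi^*).
\end{equation}
Fix $L$. For fixed $\delta>0$ and a fixed integer $L'\ge2$, Lemma~\ref{hazard}(b)
eventually applies to all $j\in W_L$ with $\theta=\vt_j+\delta$ and $n'=L'j$. It
gives $\eta_j\le(\vt_j+\delta)/(1-L'^{-\delta})$. Letting $L'\to\infty$ and then
$\delta\to0$, we get $\eta_j\le\vt_j+o(1)$ uniformly on $W_L$. By monotonicity of $\eta$,
\[
\frac{r_{j+1}}{r_j}\ge\frac{1-\eta_j/j}{1-\vt_{j+1}/(j+1)}\ge1-o(1/j).
\]
So $r_m\ge(1-o(1))r_j$ for $n/L\le j\le m\le Ln$ and $n\in W$. The laws of large
numbers used in Step~1, applied to \eqref{kernel}, give uniformly in $j\in W_{2L}$
\[
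\sum_{j<m\le Lj}k(j,m)=\int\tau(t)\min(t,\log L)\,e^{-\vt_jt}\,dt+o(1)
=\ph'(\vt_j)+O(\delta_L)+o(1).
\]
Use this for $j=n$ and for $j=\lfloor n/L\rfloor$, together with \eqref{far} and
$r_n\le C\Phi^*$. We obtain
\[
\Phi(\lfloor n/L\rfloor)-(C\delta_L+o(1))\Phi^*\le\ph'(\vt_n)\,r_n
\le\Phi(n)+(C\delta_L+o(1))\Phi^*.
\]
By \eqref{rec} and \eqref{rPhi}, $\Phi(n)-\Phi(\lfloor n/L\rfloor)=o(\Phi^*)$,
because $a_j$ and $e_j$ tend to $0$ uniformly. Letting $L\to\infty$ proves
\eqref{local}.

\medskip\noindent\emph{Step 3: summation.}
Fix $M\ge1$ and consider the interval
\[
\mathcal Y_i=\{y\ge1/\eps:\ V_i(y)\le M,\ |F(e^y)-\ph(i)|\le\eps\}.
\]
It contains $y_i$ and has length at most $M|J_i|$. Let $\log n\in\mathcal Y_i$.
Then $|\vt_n-i|\le C\eps$, and all integers $j$ with
$\min(n,n_0)<j\le\max(n,n_0)$ lie in $W$. For these $j$ put
$\beta_j=(a_j+e_j)/(j\ph'(\vt_j))$. The sum $\sum_j|\beta_j|$ is bounded and
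$\max_j|\beta_j|\to0$. Inserting \eqref{local} into \eqref{rec} gives
$\Phi(j-1)=(1+\beta_j)\Phi(j)+o(\Phi^*)|\beta_j|$. Iterating,
\[
\Phi(n)/\Phi^*=\exp\Big(-\sum\nolimits_j|\beta_j|\Big)+o(1).
\]
The terms $e_j$ are evaluated by \eqref{transport}. If $\log n\notin[y_0,y_1]$, the
terms $a_j$ contribute $V_i(\log n)/\ph'(i)+o(1)$ to the sum, and
$\omega_i(\log n)=1$. If $\log n\in[y_0,y_1]$, the $a_j$ vanish, and
$-\log\omega_i(\log n)=V_i(\log n)/\ph'(i)+o(1)$. In both cases
\begin{equation}\label{shape}
\Phi(n)\,\omega_i(\log n)=\Phi^*\sqrt{\frac{\ph'(i)}{\ph'(0)}}\,
\Big(e^{-V_i(\log n)/\ph'(i)}+o(1)\Big),
\end{equation}
uniformly for $\log n\in\mathcal Y_i$. By \eqref{local}, these $n$ contribute
\[
\frac{\Phi^*}{\sqrt{\ph'(0)\ph'(i)}}\Big(\int_{\mathcal Y_i}e^{-V_i(y)/\ph'(i)}\,dy+o(I_i)\Big)
\]
to $T_i$.

It remains to bound the contribution from beyond an endpoint $y$ of $\mathcal Y_i$.
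If $y=1/\eps$ or $|F(e^y)-\ph(i)|=\eps$, it is $O(\Phi^*/\eps)=o(\Phi^*I_i)$ by
\eqref{block} or \eqref{tail}. Otherwise $V_i(y)=M$, so
$|F(e^y)-\ph(i)|\ge1/|J_i|$. Then \eqref{tail} and \eqref{shape} bound the
contribution by $C(e^{-M/\ph'(i)}+o(1))\Phi^*I_i$. By convexity of $V_i$, the same
bounds without the factor $\Phi^*$ hold for the omitted parts of the integral
defining $I_i$. Letting $N\to\infty$ and then $M\to\infty$ proves \eqref{goal}. \qed

\appendix
\section{Technical results}

\subsection{Regular measures}

\begin{lem}\label{rv}
If $\Lambda([0,x])/x\to\lambda\in[0,\infty]$ as $x\downarrow0$, then
$\ell(x)\to\lambda$ as $x\to\infty$. If $\Lambda([0,x])$ is regularly varying at
$0$ with index $2-\alpha$, $\alpha\in(0,2]$, then
$\ell(x)\sim\alpha^{-1}\Gamma(3-\alpha)\,x\,\Lambda([0,1/x])$. In particular, for
regular $\Lambda$ the function $\ell$ converges in $[0,\infty]$ or is slowly varying.
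\end{lem}

\begin{proof}
The function $\psi''(x)=\int_{[0,1)}e^{-xh}(h/p)^2\Lambda(dp)$ is a Laplace
transform, and $h/p\to1$ as $p\to0$. In the first case, integration by parts gives
$x\psi''(x)\to\lambda$. In the second, Karamata's Abelian theorem
\cite[Section~1.7]{BGT} gives $\psi''(x)\sim\Gamma(3-\alpha)\Lambda([0,1/x])$. Now
integrate $(x\ell)'=x\psi''$, using \cite[Theorem~1.5.11]{BGT} in the second case.
For the last claim, note that $\Lambda([0,x])/x$ converges in $[0,\infty]$ if
$\Lambda([0,x])$ is regularly varying with index different from $1$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}\label{corproof}

(a) By Lemma~\ref{rv}, $\ell$ and $\ph$ are regularly varying with index
$\alpha-1>0$, and $\ell\sim(\alpha-1)\ph$. Since $d\to\infty$,
Theorem~\ref{balance}(a) gives $N\pi_N\sim d$. Also
$1/c_N\sim\psi'(N)\sim\alpha\ph(N)$. So $F(d)=0$ becomes
$\ph(d)\sim\alpha s_N\ph(N)(1-d/N)$, and the claims follow by regular variation.

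(b) By Lemma~\ref{rv}, $\ell\to\lambda$. The proof of Theorem~\ref{main}(b) shows
that $\sigma d/N\to0$ and that (B) holds, so \eqref{OU} applies. For uniform
$\Lambda$, integration by parts gives $\ph(x)=H_x-1$, where
$H_x=\int_0^1\frac{1-z^x}{1-z}dz$. With Euler's constant $\gamma$ we get
$d\sim e^{\sigma+1-\gamma}$ and $\int_0^1\ph(\theta)\,d\theta=\gamma-1$. Hence
$N\pi_N\sim e^\sigma$. Finally $1/c_N=H_{N-1}$, so $\sigma=s_N\log N+o(1)$ if $s_N\to0$.

(c) If $\sigma<\ph(\infty)$, then $d$ is bounded. If $\sigma>\ph(\infty)+\kappa$,
then $d_0\asymp N$. In both cases Theorem~\ref{balance}(a) applies. Otherwise
$\sigma=\ph(\infty)-\ph(\theta)$ with $\theta\in[0,1]$, and
\[
F(x)=\ph(\theta)+O(x^{-\delta}+x/N)\quad\text{on }[1,N],\qquad
F\ge1/2\quad\text{on }[N,\infty).
\]
With $\vt$ as in Subsection~\ref{uniform},
$\log(N/G)=\int_1^N\vt(x)\,dx/x=\theta\log N+O(1)$. If $\theta=i$, then $V_i$ is
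bounded on $[0,\log N]$, so $I_i\asymp\log N$. If $\theta\ne i$, then $|V_i'|$ is
bounded below outside a set of bounded length, so $I_i\asymp1$. Now apply
Theorem~\ref{main}(a). For the Beta measures mentioned, $\tau(t)\asymp t^{-\alpha}$
near $0$, so $\delta=1-\alpha$ works by \eqref{bern}. \qed

\subsection{Regularity is needed in Theorem \ref{main}(b)}\label{example}

Let $p_1=1/2$, $p_{j+1}=p_j^4$, and let $\Lambda$ be proportional to
$\sum_j\sqrt{p_j}\,\delta_{p_j}$. Then \eqref{M} holds and $\ph(\infty)=\infty$.
Fix $\lambda>\ph(3)$. Choose $\sigma$ so that $d=\nu(\{p_j\})/\lambda$, with
$N=N_j$ so large that $\sigma d/N\to0$ and $s_N\to0$ as $j\to\infty$. We have
\[
\ell(x)=\frac1x\int\big(1-(1+xh)e^{-xh}\big)\,\nu(dp),\qquad
dp_j\to\infty,\qquad d\,\Lambda([0,p_{j+1}])\to0 .
\]
Hence $\ell_N(zd)\to\lambda/z$ and $F(zd)\to\lambda(1-1/z)$ for all $z>0$.

As in case (B), $b_n=O((d/n)^3)$ and $\log(A/d)$ is tight. By \eqref{slow},
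$|xF(x)|=O(d+x^2/d)$, so we may pass to the limit in \eqref{first}. This gives
$\E[A]\sim d$. On the other hand, $d_\theta/d\to(1-\ph(\theta)/\lambda)^{-1}$ and
\[
I_i\longrightarrow1+\ph'(i)^{-1/2}\,e^{\xi}\xi^{-\xi}\,\Gamma(\xi),\qquad
\xi=\frac{\lambda-\ph(i)}{\ph'(i)} .
\]
By Stirling's formula, as $\lambda\to\infty$,
\[
\lim_{j\to\infty}\frac{K_N}d=1+\frac1\lambda\int_0^1\ph(\theta)\,d\theta+O(\lambda^{-3/2}).
\]
This is less than $1$ for large $\lambda$. So $\pi_N\sim K_N/N$ fails for some
moderate sequence.

\begin{thebibliography}{99}
\bibitem{BLW} E. Baake, U. Lenz and A. Wakolbinger. The common ancestor type
distribution of a $\Lambda$-Wright--Fisher process with selection and mutation.
\emph{Electron. Commun. Probab.} 21 (2016).
\bibitem{BP15} B. Bah and E. Pardoux. The $\Lambda$-lookdown model with selection.
\emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular
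Variation}. Cambridge University Press, 1987.
\bibitem{BBDP} M. Birkner, F. Boenkost, I. Dahmer and C. Pokalyuk. On the fixation
probability of an advantageous allele in a population with skewed offspring
distribution. arXiv:2310.09045.
\bibitem{BGPW1} F. Boenkost, A. Gonz\'alez Casanova, C. Pokalyuk and
A. Wakolbinger. Haldane's formula in Cannings models: the case of moderately weak
selection. \emph{Electron. J. Probab.} 26 (2021).
\bibitem{BGPW2} F. Boenkost, A. Gonz\'alez Casanova, C. Pokalyuk and
A. Wakolbinger. Haldane's formula in Cannings models: the case of moderately strong
selection. arXiv:2008.02225.
\bibitem{CM19} F. Cordero and M. M\"ohle. On the stationary distribution of the
block counting process for population models with mutation and selection.
arXiv:1805.04371.
\bibitem{F13} C. Foucart. The impact of selection in the $\Lambda$-Wright--Fisher
model. \emph{Electron. Commun. Probab.} 18 (2013); erratum 19 (2014).
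\bibitem{GKP} A. Gonz\'alez Casanova, N. Kurt and J. L. P\'erez. The ancestral
selection graph for a $\Lambda$-asymmetric Moran model. arXiv:2306.00130.
\bibitem{G14} R. C. Griffiths. The $\Lambda$-Fleming--Viot process and a connection
with Wright--Fisher diffusion. \emph{Adv. Appl. Probab.} 46 (2014).
\bibitem{H27} J. B. S. Haldane. A mathematical theory of natural and artificial
selection, Part V. \emph{Proc. Cambridge Philos. Soc.} 23 (1927).
\bibitem{H18} O. Hallatschek. Selection-like biases emerge in population models
with recurrent jackpot events. \emph{Genetics} 210 (2018).
\bibitem{He15} O. H\'enard. The fixation line in the $\Lambda$-coalescent.
\emph{Ann. Appl. Probab.} 25 (2015).
\bibitem{K62} M. Kimura. On the probability of fixation of mutant genes in a
population. \emph{Genetics} 47 (1962).
\bibitem{KN97} S. M. Krone and C. Neuhauser. Ancestral processes with selection.
\emph{Theor. Popul. Biol.} 51 (1997).
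\bibitem{MV} M. M\"ohle and B. Vetter. Scaling limits for the block counting
process and the fixation line of a class of $\Lambda$-coalescents. arXiv:2107.06718.
\bibitem{OH21} T. Okada and O. Hallatschek. Dynamic sampling bias and
overdispersion induced by skewed offspring distributions. arXiv:2103.05852.
\end{thebibliography}
\end{document}
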